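\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[prop]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral discontinuity of non-self-adjoint operators]{Spectral discontinuity of non-self-adjoint quasiperiodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one-frequency Schr\"odinger operators with complex potentials.
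For real continuous potentials, results of G.A.~Elliott (1982) and of J.~Avron and B.~Simon (1983) show that the spectrum is continuous at every irrational frequency.
We prove that this is false for complex potentials.
For almost every frequency, and for every algebraic irrational one, there is an arbitrarily small H\"older continuous potential whose spectrum contains a disc that is disjoint from the spectra of infinitely many continued fraction approximants.
Infinitely many other approximants have the whole disc in their spectra, so the approximating spectra have no limit.
We also prove that, for analytic potentials, the boundary of the spectrum is always approximated.
\end{abstract}
\maketitle

\section{Introduction}

Let $\T=\R/\Z$ and let $v:\T\to\C$ be continuous.
The \emph{quasiperiodic Schr\"odinger operator} with potential $v$, frequency $\alpha\in\R$ and phase $x\in\T$ acts on $\ell^2(\Z)$ by
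\[
(H_{v,\alpha,x}\psi)(n)=\psi(n+1)+\psi(n-1)+v(x+n\alpha)\psi(n).
\]
We are interested in how the compact set
\[
\Sigma_v(\alpha)=\overline{\textstyle\bigcup_{x\in\T}\spec(H_{v,\alpha,x})}\subset\C
\]
depends on $\alpha$, in the Hausdorff distance.
Complex potentials were considered by P.~Sarnak in 1982 \cite{Sa} and by F.~Boca in 2000 \cite{Bo}.
They have since become models of non-Hermitian quasicrystals, as in the 2019 paper of S.~Longhi \cite{Lo}; see \cite{WWYZ,BO} for recent mathematical work.
The usual way to compute such a spectrum is to replace an irrational $\alpha$ by its continued fraction convergents $p/q$, for which the operator is periodic.
We ask whether this is justified.

\subsubsection*{Our motivation: the 1982 and 1983 results}
G.A.~Elliott \cite{El} and J.~Avron and B.~Simon \cite{AS} proved that, for real $v$, the map $\Sigma_v$ is continuous at every irrational frequency.
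In 1990, J.~Avron, P.~van~Mouche and B.~Simon \cite{AMS} obtained the H\"older exponent $\frac12$ for Lipschitz $v$.
In 2014, S.~Jitomirskaya and R.~Mavi \cite{JM} obtained the exponent $\frac{\gamma}{1+\gamma}$ for $\gamma$-H\"older $v$.
There are extensions to general dynamical systems \cite{BBD,BT}, and they assume that the operators are normal.

\subsubsection*{Our motivation: non-normal operators}
Without normality, the same methods control pseudospectra; see \cite{Br,CCL} and the 2026 papers \cite{CLS,Wi}.
For the spectrum they give the following standard half of continuity.

\begin{prop}\label{usc}
Let $v:\T\to\C$ be continuous and let $\alpha\in\R$. Then
\[
\lim_{\alpha'\to\alpha}\ \sup_{E\in\Sigma_v(\alpha')}\dist(E,\Sigma_v(\alpha))=0.
\]
\end{prop}

The question is whether every point of $\Sigma_v(\alpha)$ is also approximated.
For general non-normal operators the answer is no, by S.~Kakutani's weighted shifts \cite{Ha}, and Section~\ref{jac} gives an easy Jacobi example.
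Those examples depend on a choice of off-diagonal weights, whereas a Schr\"odinger operator has all its weights equal to $1$.
We have not seen the Schr\"odinger case stated as a formal conjecture, and we know of no earlier proof or counterexample.

\subsubsection*{Our work: discontinuity}
An irrational $\alpha$ is of \emph{Roth type} if for each $\ep>0$ there is $c>0$ such that $\dist(m\alpha,\Z)\ge c|m|^{-1-\ep}$ for all integers $m\neq0$.
Almost every number is of Roth type, and so is every algebraic irrational, in particular the golden mean.
Our main theorem answers the question in the negative.

\begin{thm}\label{main}
Let $\alpha$ be of Roth type, let $\gamma=1/2000$ and let $\ep>0$.
There are a potential $v:\T\to\C$ with $\|v\|_{C^\gamma}<\ep$ and a closed disc $D$ of positive radius centred at $2\cos(2\pi\alpha)$ such that the following hold.
\begin{enumerate}[(a)]
\item $D\subset\Sigma_v(\alpha)$.
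\item $D\cap\Sigma_v(p/q)=\emptyset$ for infinitely many convergents $p/q$ of $\alpha$.
\item $D\subset\Sigma_v(p/q)$ for infinitely many convergents $p/q$ of $\alpha$.
\end{enumerate}
Thus $\Sigma_v$ is discontinuous at $\alpha$, and the spectra of the periodic approximants do not converge.
\end{thm}

\begin{rmk}\leavevmode
\begin{enumerate}[(a)]
\item For real potentials of the same regularity, $\Sigma_v$ is H\"older continuous by \cite{JM}.
\item The potential has to depend on $\alpha$. For a fixed $v$, Proposition~\ref{usc} and Baire's theorem show that $\Sigma_v$ is continuous on a dense $G_\de$ set.
\item The proof adds small terms to the potential that make the transfer matrices less and less sensitive to $E\in D$.
To do so we borrow the Eulerian decoupling of L.~Viola and E.~Knill \cite{VK} from quantum control, and combine it with a conjugation step of the usual KAM type, as in \cite{Eli}.
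The decoupling is driven by the slowly moving phase $qx$.
At the frequency $p/q$ this phase stands still, so a term that is averaged away at $\alpha$ determines the spectrum at $p/q$.
\end{enumerate}
\end{rmk}

\subsubsection*{Our work: analytic potentials}
Suppose that $v$ extends holomorphically to a strip around $\T$.
Write $L(\alpha,E,y)$ for the Lyapunov exponent of the potential $v(\cdot+iy)$; see Section~\ref{lyap}.

\begin{thm}\label{an}
Let $v:\T\to\C$ be analytic and let $\alpha$ be irrational.
\begin{enumerate}[(a)]
\item $\lim_{\alpha'\to\alpha}\sup_{E\in\partial\Sigma_v(\alpha)}\dist(E,\Sigma_v(\alpha'))=0$.
\item Suppose that $E_0\in\Sigma_v(\alpha)$ and that $\dist(E_0,\Sigma_v(\alpha'))$ does not tend to $0$ as $\alpha'\to\alpha$.
Then there is an open disc $D\subset\Sigma_v(\alpha)$ centred at $E_0$ such that either $L(\alpha,E,0)=0$ for all $E\in D$, or $y\mapsto L(\alpha,E,y)$ has a corner at $0$ for all $E\in D$.
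\end{enumerate}
\end{thm}

\begin{rmk}\leavevmode
\begin{enumerate}[(a)]
\item By Proposition~\ref{usc} and part (a), the spectral radius and the convex hull of the spectrum are continuous at $\alpha$. So is $\Sigma_v$ itself if $\Sigma_v(\alpha)$ has empty interior.
\item Theorem~\ref{an} is a short deduction from A.~Avila's global theory \cite{Av}, which was applied to non-self-adjoint spectra in \cite{WWYZ}. Theorem~\ref{main} does not use that theory.
\end{enumerate}
\end{rmk}

\subsubsection*{Our work: what is left open}
We have not tried to optimize $\gamma$.
We do not decide whether interior points of the spectrum can be lost for a smooth or an analytic potential.

Section~\ref{ex} contains examples and Section~\ref{pre} collects known tools.
Section~\ref{proofs} proves the results above.
Section~\ref{last} proves the standard Lemma~\ref{std}.

\section{Example Applications}\label{ex}

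In this section $\alpha$ is irrational and $L(E,y)=L(\alpha,E,y)$.

\subsection{Non-self-adjoint Almost Mathieu Operators}
Let $v(x)=ae^{2\pi ix}+be^{-2\pi ix}$ with $a,b\in\C$.

\begin{thm}[continuity]
If $|a|>\max\{1,|b|\}$, then $\Sigma_v$ is continuous at every irrational $\alpha$.
\end{thm}

\begin{proof}
As $y\to-\infty$ the potential is uniformly large, so $L(E,y)=\log|a|-2\pi y+o(1)$.
As $y\to+\infty$ we have $L(E,y)=\log|b|+2\pi y+o(1)$ if $b\ne0$, and $L(E,y)$ stays bounded if $b=0$.
By Theorem~\ref{global}(c), the slopes of $L(E,\cdot)$ lie in $\{0,\pm2\pi\}$ and
\[
L(E,y)\ge c(y):=\max\{0,\ \log|a|-2\pi y,\ \log|b|+2\pi y\}.
\]
Where this inequality is strict, both one-sided slopes vanish.

Suppose that continuity fails, and take the disc $D$ from Theorem~\ref{an}(b).
Since $c(0)=\log|a|>0$, each $E\in D$ gives a corner at $0$.
Hence $L(E,0)=\log|a|$ and the right slope at $0$ is nonnegative.
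Choose $y_1>0$ with $c<\log|a|$ on $(0,y_1]$.
The slopes vanish on this interval, so $L(\cdot,y_1)=\log|a|$ on $D$.
By Theorem~\ref{global}, $L(\cdot,y_1)$ is continuous on $\C$ and harmonic on the open set where it exceeds $c(y_1)$.
It is therefore constant on the component of that set containing $D$.
This component is then also closed, so it is $\C$.
That is impossible, because $L(E,y_1)\to\infty$ as $|E|\to\infty$.
\end{proof}

\subsection{Potentials with a Complex Phase}
Let $v$ be holomorphic for $|\operatorname{Im}x|<h$ and put $v_y=v(\cdot+iy)$.

\begin{thm}[approximation at positive exponent]
For all but countably many $y\in(-h,h)$, every $E\in\Sigma_{v_y}(\alpha)$ with $L(E,y)>0$ satisfies $\dist(E,\Sigma_{v_y}(\alpha'))\to0$ as $\alpha'\to\alpha$.
\end{thm}

\begin{proof}
By Theorem~\ref{an}(b), an exceptional $y$ is a corner of $L(E,\cdot)$ for some $E\in\mathbb Q+i\mathbb Q$.
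A convex function has countably many corners.
\end{proof}

\subsection{Complex Symmetric Jacobi Operators}\label{jac}
With variable weights, discontinuity is easy to arrange.
Fix an irrational $\alpha_0$, let $a(x)=e^{2\pi ix}$, and consider
\[
\psi\mapsto a(x+n\alpha)\psi(n+1)+a(x+(n-1)\alpha)\psi(n-1)+e^{-\pi i\alpha_0}a(x+n\alpha)\psi(n).
\]
After a Fourier transform this is a rotation of the circle composed with multiplication by a function of modulus $|2\cos(\xi+\pi\alpha)+e^{\pi i(\alpha-\alpha_0)}|$.
For $\alpha=\alpha_0$ the function has a zero, so $0$ is in the spectrum.
For irrational $\alpha\notin\alpha_0+\Z$ it has no zero.
By unique ergodicity, the spectrum then lies on the circle about $0$ whose radius is the geometric mean of that modulus.
This radius is at least $1$ by Jensen's formula.

\section{Preliminaries}\label{pre}

\subsection{Cocycles and Spectra}
For a continuous $A:\T\to\SL$ and $\alpha\in\R$, put $A_n(x)=A(x+(n-1)\alpha)\cdots A(x)$ and $A_{-n}(x)=A_n(x-n\alpha)^{-1}$ for $n\ge0$.
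The cocycle $(\alpha,A)$ is \emph{uniformly hyperbolic} if $\C^2$ has a continuous invariant splitting into two lines, one contracted exponentially in forward time and the other in backward time, uniformly in $x$.
This holds if and only if there are no $x\in\T$ and $w\in\C^2\setminus\{0\}$ with $\sup_{n\in\Z}\|A_n(x)w\|<\infty$; see \cite{DFLY}.
Define
\[
A^{v,E}(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix},\qquad
\nu(\alpha,E)=\inf_{x\in\T}\ \inf_{\|\psi\|=1}\|(H_{v,\alpha,x}-E)\psi\|.
\]

\begin{lem}\label{std}
Let $v:\T\to\C$ be continuous.
\begin{enumerate}[(a)]
\item The following are equivalent: $E\notin\Sigma_v(\alpha)$; $(\alpha,A^{v,E})$ is uniformly hyperbolic; $\nu(\alpha,E)>0$.
\item For $\alpha=p/q$, we have $E\in\Sigma_v(\alpha)$ if and only if $\tr A^{v,E}_q(x)\in[-2,2]$ for some $x$.
\item For every integer $R\ge1$,
\[
|\nu(\alpha,E)-\nu(\alpha',E)|\le\frac4R+\sup_{|x-x'|\le R|\alpha-\alpha'|}|v(x)-v(x')|.
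\]
\end{enumerate}
\end{lem}

Part (a) is the complex form of R.~Johnson's theorem \cite{Jo}.
The proof is in Section~\ref{last}.

\subsection{Lyapunov Exponents}\label{lyap}
For $v$ holomorphic in a strip, let
\[
L(\alpha,E,y)=\lim_{n\to\infty}\frac1n\int_\T\log\|A^{v,E}_n(x+iy)\|\,dx\ge0.
\]

\begin{thm}\label{global}\leavevmode
\begin{enumerate}[(a)]
\item $L$ is subharmonic in $E$. It is harmonic and positive on the open set of $E$ for which $(\alpha,A^{v,E}(\cdot+iy))$ is uniformly hyperbolic.
\item $L$ is jointly continuous at every $(\alpha,E,y)$ with $\alpha$ irrational.
\item For irrational $\alpha$, the function $L(\alpha,E,\cdot)$ is convex and piecewise affine, with slopes in $2\pi\Z$.
\item Let $\alpha$ be irrational and $L(\alpha,E,y)>0$. Then $(\alpha,A^{v,E}(\cdot+iy))$ is uniformly hyperbolic if and only if $L(\alpha,E,\cdot)$ is affine near $y$.
\end{enumerate}
\end{thm}

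Part (a) is standard, (b) is from \cite{BJ,JKS}, and (c) and (d) are from \cite{Av}.

\subsection{Small Divisors}
Let $\alpha$ be of Roth type.
The points $m\alpha$ with $|m|\le N$ are $c(2N)^{-1-\ep}$-separated in $\T$, so for each $\ep>0$
\begin{equation}\label{div}
\sum_{0<|m|\le N}|e^{2\pi im\alpha}-1|^{-1}\le C_\ep N^{1+\ep}.
\end{equation}
If $p/q$ is a convergent and $q^+$ is the next denominator, then
\begin{equation}\label{cf}
c_\ep q^{-1-\ep}\le|q\alpha-p|\le1/q^+\le 1/q,\qquad\text{and hence}\qquad q^+\le C_\ep q^{1+\ep}.
\end{equation}

\subsection{Scaled Norms}
For a smooth matrix function $f$ on $\T$ and $0<\ell\le1$, define
\[
|f|_\ell=\sum_{j=0}^4\ell^{j}\|f^{(j)}\|_{L^\infty},\qquad
\|f\|_\ell=\sum_{j=0}^4\ell^{j-1}\|f^{(j)}\|_{L^1}.
\]
We have $\ell^j\|f^{(j)}\|_{L^\infty}\le\|f\|_\ell$ for $j\le3$.
With the Leibniz rule this gives, for either order of the factors and for $\ell'\le\ell$,
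\begin{equation}\label{norms}
\|f_1f_2\|_\ell\le C|f_1|_\ell\|f_2\|_\ell,\qquad
\|f_1f_2\|_\ell\le C\|f_1\|_\ell\|f_2\|_\ell,\qquad
\|f\|_{\ell'}\le\frac{\ell}{\ell'}\|f\|_\ell.
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ that is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$.
Let $S_\ell$ be the Fourier multiplier $m\mapsto\chi(\ell m)$.
It is convolution with a rescaled Schwartz function of integral $1$ whose higher moments vanish.
Taylor's formula therefore gives
\begin{equation}\label{smooth}
\|f-S_\ell f\|_\ell\le C\ell^3\|f^{(4)}\|_{L^1}.
\end{equation}
For an arc $J=[x_0,x_0+\ell]$, put $b_J(x)=\chi(4(x-x_0)/\ell-1)$.
This bump is supported inside the left half of $J$ and equals $1$ on an arc of length $\ell/4$.

\section{Proof of Main Results}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{usc}]
The function $\nu$ is $1$-Lipschitz in $E$, so it is jointly continuous by Lemma~\ref{std}(c).
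The spectra are uniformly bounded, and by Lemma~\ref{std}(a) they are the zero sets of $\nu(\alpha,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{an}]
We begin with (b).
There are $\alpha_j\to\alpha$ and an open disc $D$ centred at $E_0$ that is disjoint from every $\Sigma_v(\alpha_j)$.
The functions $L(\alpha_j,\cdot,0)$ are harmonic on $D$ and uniformly bounded.
By Theorem~\ref{global}(b) they converge to $L(\alpha,\cdot,0)$, which is therefore harmonic on $D$.
If it has a zero, then it vanishes on $D$, and $D\subset\Sigma_v(\alpha)$.
Otherwise, consider on $D$ the function
\[
\Gamma(E)=\lim_{y\downarrow0}\frac{L(\alpha,E,y)+L(\alpha,E,-y)-2L(\alpha,E,0)}{2\pi y}.
\]
By convexity it is a decreasing limit of nonnegative subharmonic functions, so it is subharmonic.
It is integer-valued and upper semicontinuous, so every point is a local maximum.
Hence $\Gamma$ is constant.
By Theorem~\ref{global}(d), $\Gamma(E)>0$ if and only if $E\in\Sigma_v(\alpha)$.
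This holds at $E_0$, and so it holds on all of $D$.

If (a) failed, compactness would give a point $E_0\in\partial\Sigma_v(\alpha)$ satisfying the hypothesis of (b).
But (b) shows that such a point is interior.
\end{proof}

The rest of this section proves Theorem~\ref{main}.
Fix $\alpha$ of Roth type.
The constants $c,C$ depend only on $\alpha$, on $\chi$ and on the loop of Lemma~\ref{loop}.
Define
\[
A^0(E)=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad
U_-(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad
U_+(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\]
The potential will have the form $v(x)=s(x)-t(x+\alpha)$.
Then $A^{v,E}(x)=U_+(t(x+\alpha))A^0(E)U_-(s(x))$.
At a frequency $\alpha'$, conjugation by $U_+(t(x+\alpha-\alpha'))$ turns $A^{v,E}$ into
\begin{equation}\label{model}
A^0(E)\,U_-(s(x))\,U_+(t(x+\alpha-\alpha')).
\end{equation}
For $\alpha'=\alpha$ this is $A^0(E)K(x)$, where $K=U_-(s)U_+(t)$ does not depend on $E$.

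A \emph{letter} is a matrix $\left(\begin{smallmatrix}0&0\\a&0\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&ia\\0&0\end{smallmatrix}\right)$ with $a\in\R$.
Fix a smooth nondecreasing $\sigma:[0,1]\to[0,1]$ with $\sigma=0$ on $[0,\frac13]$, $\sigma=1$ on $[\frac23,1]$ and $\sigma'(\frac12)>0$.
The next lemma adapts the construction in \cite{VK}.

\begin{lem}\label{loop}
There are letters $X_1,\dots,X_n$, one of which is $\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$, such that
\[
g\Big(\frac{j-1+u}{n}\Big)=e^{\sigma(u)X_j}e^{X_{j-1}}\cdots e^{X_1}\qquad(1\le j\le n,\ 0\le u\le1)
\]
defines a smooth loop $g:\T\to\SL$ with $\int_\T g^{-1}Xg=0$ for every traceless matrix $X$.
\end{lem}

\begin{proof}
The bracket of the two kinds of letters gives $\operatorname{diag}(i,-i)$.
Bracketing with this matrix multiplies an off-diagonal entry by $\pm2i$.
So the letters generate $\mathfrak{sl}_2(\C)$ as a real Lie algebra, and their exponentials generate the connected group $\SL$.
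Write two generators $w_1,w_2$ of the quaternion group $Q\subset\SL$ as products of such exponentials, and insert $U_-(1)U_-(-1)$ into the first product.

The directed graph on $Q$ with edges $z\to w_1z$ and $z\to w_2z$ has an Euler circuit.
Reading the products along it gives the letters $X_j$, with $e^{X_n}\cdots e^{X_1}=I$.
The loop $g$ consists of the right translates, by all $z\in Q$, of two fixed paths.
The integral vanishes because $\sum_{z\in Q}z^{-1}Xz=0$ for traceless $X$.
\end{proof}

We call the middle third of $[\frac{j-1}n,\frac jn]$ the $j$-th \emph{leg}.
The loop is locally constant off the legs, and it equals $I$ near $0$.

Let $s,t:\T\to\C$ be smooth functions that vanish on a closed arc $J$ of length $\ell$, and let $D\subset\C$.
We call $(s,t,J)$ \emph{$\de$-neutral on $D$} if for each $E\in D$ there is a smooth $B:\T\to\SL$, equal to $I$ on $J$, such that
\[
B(x+\alpha)^{-1}A^0(E)K(x)B(x)=I+f(x),
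\]
where
\begin{equation}\label{neutral}
\|f\|_\ell\le\de,\qquad \|B\|_{L^\infty}\le\ell^{-1/20000},\qquad
\ell\big(\|B'\|_{L^\infty}+\|t'\|_{L^\infty}\big)\le\de^{1/3}.
\end{equation}
Suppose that we add to $s,t$ a pair $s_1,t_1$ supported in $J$, and put $K_1=U_-(s_1)U_+(t_1)$.
Since $K=B=I$ on $J$, this replaces $K$ by $KK_1$ and $I+f$ by $(I+f)K_1$.

\begin{lem}\label{step}
Let $\de$ be sufficiently small and put $\om=\de^{1/5}$.
Assume that $(s,t,J)$ is $\de$-neutral on $D$ and that $\de^{200}\le\ell\le\de$.
Then there are smooth $s_1,t_1$ supported in $J$, an arc $J'\subset J$ of length $\om^3\ell$, and a convergent $p/q$ with $\om^{-1}\le q\ell\le\om^{-3/2}$, such that the following hold. We write $O_x=x+q^{-1}\Z\subset\T$.
\begin{enumerate}[(a)]
\item $(s+s_1,t+t_1,J')$ is $\de^{11/10}$-neutral on $D$.
\item The functions $s_1$ and $t_1/i$ are real, and $s_1t_1=0$. They are bounded by $C\om$, and their derivatives are bounded by $C/\ell$.
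\item On each $O_x$, one of $s_1$, $t_1/i$ vanishes and the other does not change sign. Moreover $\sum_{O_x}(|s_1|+|t_1|)\le C$, and this sum is $0$ if $O_x$ meets $J'$.
\item There is an arc of phases $x$ for which $O_x$ is disjoint from $J'$, with $t_1=0$ and $s_1\le0$ on $O_x$. The sum $\sum_{O_x}s_1$ is $0$ at one endpoint of the arc and at most $-\om^2$ at the other.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, $X\lesssim Y$ means that $X\le C_\ep\om^{-\ep}Y$ for every $\ep>0$.
Put $\kappa=\om\ell$ and $\ell'=\om^3\ell$.
Since $\ell\ge\om^{1000}$, the notation absorbs the losses in \eqref{div} and \eqref{cf} at these scales.

\emph{The slow phase.}
Let $p/q$ be the first convergent with $q\ge1/\kappa$.
By \eqref{cf}, $q\lesssim1/\kappa$.
Put $\beta=|q\alpha-p|$ and choose $k=\pm q$ with $k\alpha\equiv\beta\pmod1$.
Let $b=b_J$ and $\theta=\beta/\int b$.
Then
\begin{equation}\label{theta}
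\om\lesssim\theta\le\frac4{q\ell}\le4\om.
\end{equation}
Let $h$ be the real solution of $h(x+\alpha)-h(x)=b(x)-\int b$ with mean zero.
We have $|\hat b(m)|\le C_N\ell(1+\ell|m|)^{-N}$ for every $N$.
A dyadic summation using \eqref{div} gives $\|h^{(j)}\|_{L^\infty}\lesssim\ell^{-j}$ for $j\le5$.
Define $\varphi:\T\to\T$ by $\varphi(x)=kx+\theta h(x)$.
Then
\begin{equation}\label{phi}
\varphi(x+\alpha)=\varphi(x)+\theta b(x),\qquad \frac q2\le|\varphi'|\le2q,\qquad |q/\varphi'|_\ell\le C.
\end{equation}
The middle half of the right half of $J$ is mapped onto $\T$ by $\varphi$, so it contains a point $x'$ with $\varphi(x')=0$.
Let $J'$ be the arc of length $\ell'$ centred at $x'$.
On $J'$ we have $b=0$ and $\dist(\varphi,0)\lesssim\om^2$.

\emph{The new terms.}
Put $G=g\circ\varphi$, so that $G=I$ on $J'$, and put
\[
K_1(x)=G(x+\alpha)G(x)^{-1}=g\big(\varphi(x)+\theta b(x)\big)\,g\big(\varphi(x)\big)^{-1}.
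\]
The arc $[\varphi(x),\varphi(x)+\theta b(x)]$ meets at most one leg.
If it meets none, then $K_1(x)=I$.
If it meets the $j$-th leg, then $K_1(x)=I+u(x)X_j$, where $u(x)$ is an increment of $\sigma$.
This increment satisfies $0\le u\le C\theta b$ and $|u'|\le C\theta(q+1/\ell)\le C/\ell$.
Thus $K_1=U_-(s_1)U_+(t_1)$ with $s_1,t_1$ as in (b), and both vanish where $b$ does.

For $y\in O_x$ we have $ky=kx$ in $\T$.
So all the arcs $[\varphi(y),\varphi(y)+\theta b(y)]$ lie within a distance $\lesssim\om$ of $kx$.
Together they meet at most one leg, and they meet none if $O_x$ meets $J'$.
Also $\theta\sum_{O_x}b\le\theta q\ell\le4$.
This proves (c).

For (d), take $j$ with $X_j=\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$.
There is an $x$ with $b(x)=1$ and $\varphi(x)=(j-\frac12)/n$, and at this point $s_1(x)\le-c\theta\le-\om^2$.
Now move $x$ so that $kx$ decreases to $(j-\frac56)/n$.
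Along the way only the $j$-th leg can be met, and $kx$ stays at distance at least $1/(6n)$ from $0$.
At the end no leg is met.
This proves (d).

\emph{Averaging.}
None of the choices above depends on $E$.
Fix $E\in D$ and take $B,f$ as in \eqref{neutral}.
Then
\[
G(x+\alpha)^{-1}(I+f(x))K_1(x)G(x)=I+F(x),\qquad F(x)=G(x+\alpha)^{-1}f(x)G(x+\alpha).
\]
Since $|G^{\pm1}|_\kappa\lesssim1$, the inequalities \eqref{norms} give
\begin{equation}\label{F}
\|F\|_\kappa\lesssim\om^4,\qquad\|F\|_{\ell'}\lesssim\om^2.
\end{equation}
Let $F^0$ and $f^0$ be the traceless parts of $F$ and $f$.
From $\det(I+f)=1$ we get $\tr F=\tr f=-\det f$.
By \eqref{norms} and \eqref{smooth},
\begin{equation}\label{tails}
\|F-F^0\|_{\ell'}\le C\om^{-3}\de^2=C\om^7,\qquad
\|F^0-S_{\ell'}F^0\|_{\ell'}\le C(\ell'/\kappa)^3\|F\|_\kappa\lesssim\om^{10}.
\end{equation}
By Lemma~\ref{loop}, the operator $X\mapsto g(\xi)^{-1}Xg(\xi)$ on traceless matrices has mean zero in $\xi$.
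It therefore has periodic antiderivatives of all orders.
Write $\psi=\varphi'(\cdot+\alpha)$.
Four integrations by parts and \eqref{phi} give
\begin{equation}\label{mean}
\Big\|\int F^0\Big\|\le C\Big\|\Big(\frac d{dx}\frac1\psi\Big)^4f^0\Big\|_{L^1}\le C(q\ell)^{-4}\,\ell\,\|f\|_\ell\le C\om^9\ell=C\om^6\ell'.
\end{equation}

\emph{Conjugation.}
Let $Y$ be the traceless trigonometric polynomial with mean zero that solves
\[
Y(x+\alpha)-Y(x)=S_{\ell'}F^0(x)-\int F^0.
\]
We have $\|\widehat{F^0}(m)\|\le C\kappa(1+\kappa|m|)^{-4}\|F\|_\kappa$, so \eqref{div} gives $\|Y\|_{L^\infty}+\kappa\|Y'\|_{L^\infty}\lesssim\om^4$.
The degree of $Y$ is at most $1/\ell'$.
By Bernstein's inequality, $\ell'^{\,j}\|Y^{(j)}\|_{L^\infty}\lesssim\om^6$ for $1\le j\le4$.
Put
\[
R(x)=\chi\Big(\frac{x-x'}{\ell'}\Big)\big(Y(x)-Y(x')\big),\qquad Z=Y-Y(x')-R.
\]
Then $Z=0$ on $J'$, $|R|_{\ell'}+\|R\|_{\ell'}\lesssim\om^6$ and $|Z|_{\ell'}\lesssim\om^4$.
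Write $Z_\alpha=Z(\cdot+\alpha)$ and $W=Z_\alpha-Z$.
We have
\[
F-W=(F-F^0)+(F^0-S_{\ell'}F^0)+\int F^0+R(\cdot+\alpha)-R,
\]
so $\|F-W\|_{\ell'}\lesssim\om^6$ by \eqref{tails} and \eqref{mean}.
In particular $\|W\|_{\ell'}\lesssim\om^2$.

The new conjugacy is $\tilde B=BGe^Z$, which equals $I$ on $J'$.
Its error term is
\[
\tilde f=e^{-Z_\alpha}(I+F)e^Z-I=e^{-Z_\alpha}Fe^Z-\int_0^1e^{-uZ_\alpha}We^{uZ}\,du.
\]
By \eqref{norms} and \eqref{F},
\[
\|\tilde f\|_{\ell'}\le\|F-W\|_{\ell'}+C|Z|_{\ell'}\big(\|F\|_{\ell'}+\|W\|_{\ell'}\big)\lesssim\om^6.
\]
We also have $\|\tilde B\|_{L^\infty}\le C\ell^{-1/20000}\le\ell'^{\,-1/20000}$ and
\[
\ell'\big(\|\tilde B'\|_{L^\infty}+\|t'+t_1'\|_{L^\infty}\big)\lesssim\frac{\ell'}\ell+\ell^{-1/20000}\,\frac{\ell'}\kappa\le2\om^{39/20}.
\]
Since $\de^{11/10}=\om^{11/2}$ and $(\de^{11/10})^{1/3}=\om^{11/6}$, part (a) follows for small $\de$.
\end{proof}

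We apply Lemma~\ref{step} in rounds.
A \emph{round} starts from a sign $\pm$ and a $\de$-neutral triple $(s,t,J)$ with $\de$ small and
\begin{equation}\label{window}
\de^7\le\ell\le\de^6.
\end{equation}
From now on $\om=\de^{1/100}$ and $\zeta=e^{i\pi/4}$.
First add
\[
s_0=\zeta\om^6b_J,\qquad t_0=\zeta^{\pm1}\om^6b_J,
\]
and replace $J$ by its right half.
With the same $B$, the new error has norm at most $C(\de+\om^6)$, and $\ell\|t_0'\|_{L^\infty}\le C\om^6$.
So the new triple is $\om^5$-neutral.
Then apply Lemma~\ref{step} sixty times, adding pairs $(s_i,t_i)$ for $1\le i\le60$.

Let $\de_i=\om_i^5$ and $\ell_i$ be the parameters before the $i$-th application, so that $\om_1=\om$ and $\ell_1=\ell/2$.
Lemma~\ref{step} preserves the ratio $\ell_i/\de_i^6$.
Hence
\begin{equation}\label{ratio}
\ell_i/\de_i^6=\ell/(2\om^{30})\in[\ell,1].
\end{equation}
Since $\ell\ge\de^7=\de_1^{140}\ge\de_i^{140}$, we have $\de_i^{146}\le\ell_i\le\de_i^6$, and every application is allowed.
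The final parameter satisfies $\de_{61}\le\de^{15}$, because $(11/10)^{60}>300$.
By \eqref{ratio}, the final triple again satisfies \eqref{window}, so the next round can start from it.
The \emph{convergent of the round} is the $p/q$ given by the first application of Lemma~\ref{step}.

\begin{lem}\label{start}
For every sufficiently small $\de$ there are a closed disc $D$ centred at $E_*=2\cos(2\pi\alpha)$ and an arc $J$ of length $\de^6$ such that $(0,0,J)$ is $\de$-neutral on $D$.
For any infinite sequence of rounds starting from this triple, the sums of the added terms converge in $C^\gamma$ to functions $s_\infty,t_\infty$ of norm at most $C\de^{1/250}$.
\end{lem}

\begin{proof}
The matrix $A^0(E_*)$ has the distinct eigenvalues $e^{\pm2\pi i\alpha}$.
So $A^0(E_*)=e^{\alpha X}$ for a traceless $X$ with $e^X=I$.
Let $\ell=\de^6$, $J=[-\ell/2,\ell/2]$ and $r(x)=x\chi(x/\ell)$, extended periodically.
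Put $B(x)=e^{(x-r(x))X}$.
At $E_*$ we get $I+f=e^{(r(\cdot+\alpha)-r)X}$, so $\|f\|_\ell\le C\ell<\de$.
With the same $B$, this inequality persists on a small disc about $E_*$.
The other conditions in \eqref{neutral} hold because $B$ and $B'$ are bounded by $C$.

In any round, $s_i$ and $t_i$ with $i\ge1$ are bounded by $C\om_i$ and have derivatives bounded by $C\om_i^{-1000}$.
Their $C^\gamma$ norms are thus at most $C\om_i^{1-1001\gamma}\le C\om^{2/5}$.
The bound $C\om^{2/5}$ holds for $s_0$ and $t_0$ as well.
From one round to the next, $\om$ is replaced by a number that is at most $\om^{15}$.
Summing gives the claim.
\end{proof}

Put $v=s_\infty-t_\infty(\cdot+\alpha)$.
Each added pair is supported in an arc on which all earlier pairs vanish.
So at each point of $\T$ at most one pair is nonzero.

\begin{lem}\label{trace}
Assume that the initial $\de$ is sufficiently small, and let $p/q$ be the convergent of a round.
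If the round has sign $-$, then $D\cap\Sigma_v(p/q)=\emptyset$.
If it has sign $+$, then $D\subset\Sigma_v(p/q)$.
\end{lem}

\begin{proof}
Let $(s,t,J)$, $\de$, $\ell$ and $\om$ be the data at the start of the round.
Let $J'$ be the arc given by its first application of Lemma~\ref{step}.
Put $\eta=\alpha-p/q$.
We have
\[
2\om^{-1}\le q\ell\le2\om^{-3/2},\qquad q|\eta|\le1/q\le\om\ell,\qquad |J'|+|\eta|<1/q.
\]
Fix $E\in D$ and take $B,f$ as in \eqref{neutral}.
Then $\|B^{\pm1}\|_{L^\infty}^2\le\om^{-1}$.

\emph{Reduction to the terms of this round.}
Let $s_*=\sum_{i=0}^{60}s_i$, $t_*=\sum_{i=0}^{60}t_i$ and $K_*=U_-(s_*)U_+(t_*)$.
Let $K_{**}$ be the corresponding matrix for the sum of all later rounds.
It equals $I$ off $J'$, and $\|K_{**}-I\|\le C\om^{15}$.
Put $\Delta(y)=t_\infty(y+\eta)-t_\infty(y)$.
By \eqref{model}, $T(x):=\tr A^{v,E}_q(x)$ at frequency $p/q$ is the trace of the ordered product, over the orbit $y\in O_x$, of
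\begin{equation}\label{factors}
\big[B(y+p/q)^{-1}B(y+\alpha)\big]\,(I+f(y))\,K_*(y)\,K_{**}(y)\,\big[B(y)^{-1}U_+(\Delta(y))B(y)\big].
\end{equation}
For each factor other than $K_*$, we sum its distance to $I$ over $O_x$.
The first factor gives at most $q|\eta|\,\|B\|_{L^\infty}\|B'\|_{L^\infty}\le\de^{1/3}\le\om^{33}$.
The second gives at most $q\|f\|_{L^1}+\|f'\|_{L^1}\le(q\ell+1)\de\le\om^{98}$.
The factor $K_{**}$ gives at most $C\om^{15}$, since $O_x$ has at most one point in $J'$.

For the last factor, we split $\sum_{O_x}|\Delta|$ according to the terms of $t_\infty$.
\begin{itemize}
\item The function $t$ contributes at most $q|\eta|\de^{1/3}/\ell\le\om^{34}$.
\item The functions $t_0,t_1$ are supported in $J$ and have derivatives bounded by $C/\ell$. At most $Cq\ell$ points are involved, so they contribute at most $Cq|\eta|\le C\om^{600}$.
\item All remaining terms are supported in $J'$, so at most one point is involved. Later rounds contribute at most $C\om^{15}$. For $2\le i\le60$ we use $|\eta|\le\ell^2$ and $\ell_i\ge\ell\om_i^{30}$, which follows from \eqref{ratio}. Thus $t_i$ contributes at most
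\[
C\min\{\om_i,|\eta|/\ell_i\}\le C\min\{\om_i,\ell\om_i^{-30}\}\le C\ell^{1/31}\le C\om^{19}.
\]
\end{itemize}
The last factor therefore gives at most $C\om^{14}$.

Define $\Lambda(x)=\om^6\sum_{O_x}b_J$.
Counting points gives $c\om^5\le\Lambda\le C\om^{9/2}$.
By Lemma~\ref{step}(b) and (c), $\sum_{O_x}\|K_*-I\|\le C$.
So the partial products of the $K_*(y)$ are bounded, and \eqref{factors} yields
\begin{equation}\label{reduce}
T(x)=\tr\prod_{y\in O_x}K_*(y)+O(\om^{14}).
\end{equation}

\emph{The trace.}
If $O_x$ is disjoint from $J'$, then only the pairs with $i=0,1$ can be nonzero on it.
If $O_x$ meets $J'$, then the pair with $i=1$ vanishes on it, and the pairs with $i\ge2$ contribute at most a single letter.
By Lemma~\ref{step}(b) and (c), in both cases there is a real $\Omega=\Omega(x)$ with $|\Omega|\le C$ such that
\[
\Big(\sum_{O_x}s_*,\ \sum_{O_x}t_*\Big)=(\zeta\Lambda+\Omega,\ \zeta^{\pm1}\Lambda)\quad\text{or}\quad(\zeta\Lambda,\ \zeta^{\pm1}\Lambda+i\Omega).
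\]
The terms that make up $\Omega$ have one sign, so
\[
\Big(\sum_{O_x}|s_*|\Big)\Big(\sum_{O_x}|t_*|\Big)\le P:=\Lambda(\Lambda+|\Omega|),\qquad c\om^{10}\le P\le C\om^{9/2}.
\]
Expand the product in \eqref{reduce} in the off-diagonal entries of its unipotent factors.
A nonconstant term has nonzero trace only if it contains the same number $m$ of lower and upper entries.
The terms with $m=1$ add up to $(\sum s_*)(\sum t_*)$.
Those with $m\ge2$ are bounded by $\sum_{m\ge2}P^m/(m!)^2\le P^2$.
Consequently
\begin{equation}\label{T}
T(x)-2=\Big(\sum_{O_x}s_*\Big)\Big(\sum_{O_x}t_*\Big)+O(\om^4P),
\end{equation}
uniformly in $x\in\T$ and $E\in D$.

\emph{The sign $-$.}
Since $i\zeta=-\zeta^{-1}$, the main term of \eqref{T} is $\Lambda^2+\zeta^{-1}\Omega\Lambda$ or $\Lambda^2-\zeta^{-1}\Omega\Lambda$.
Suppose that $T(x)$ is real.
Taking imaginary parts gives $|\Omega|\Lambda=O(\om^4P)$, and hence $|\Omega|=O(\om^4\Lambda)$.
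Then $T(x)-2=\Lambda^2(1+O(\om^4))>0$.
So $T$ takes no value in $[-2,2]$, and $E\notin\Sigma_v(p/q)$ by Lemma~\ref{std}(b).

\emph{The sign $+$.}
On the arc of Lemma~\ref{step}(d) we have $\Omega\le0$, and the main term of \eqref{T} is $i\Lambda^2-\zeta|\Omega|\Lambda$.
Thus
\[
\operatorname{Im}T=\Lambda^2-\frac{|\Omega|\Lambda}{\sqrt2}+O(\om^4P),\qquad
\operatorname{Re}T=2-\frac{|\Omega|\Lambda}{\sqrt2}+O(\om^4P).
\]
At one endpoint $\Omega=0$, so $\operatorname{Im}T>0$.
At the other $|\Omega|\ge\om^2\ge10\Lambda$, so $\operatorname{Im}T<0$.
Since $T$ is continuous, it is real at some point of the arc.
At that point $|\Omega|=(\sqrt2+O(\om^4))\Lambda$, and so $T=2-\Lambda^2(1+O(\om^4))\in(-2,2)$.
Hence $E\in\Sigma_v(p/q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start from Lemma~\ref{start}, with $\de$ so small that Lemma~\ref{trace} applies and $\|v\|_{C^\gamma}<\ep$.
Run the rounds with alternating signs.
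The denominators of their convergents tend to infinity, because $q\ge1/\ell$.
Lemma~\ref{trace} gives (b) and (c).
Part (a) follows from (c) and Proposition~\ref{usc}.
\end{proof}

\section{Proof of Lemma \ref{std}}\label{last}

\begin{proof}[Proof of (a) and (b)]
If the cocycle is not uniformly hyperbolic, then $H_{v,\alpha,x}\psi=E\psi$ has a nonzero bounded solution for some $x$.
Either this solution is in $\ell^2$, or its normalized truncations are approximate eigenvectors.
In both cases $E\in\Sigma_v(\alpha)$.

If the cocycle is uniformly hyperbolic, then the angle between its two invariant lines is bounded below.
The Green's function built from the two decaying solutions is then bounded by $Ce^{-c|n-m|}$, uniformly in $x$.
Hence $\nu(\alpha,E)>0$.

If $\nu(\alpha,E)>0$, then $H_{v,\alpha,x}-E'$ is bounded below for all $x$ and all $E'$ near $E$.
Its adjoint is its complex conjugate, which is also bounded below.
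So it is invertible, and $E\notin\Sigma_v(\alpha)$.
This proves (a).

For (b), a matrix in $\SL$ has a nonzero vector with bounded two-sided orbit if and only if it has an eigenvalue of modulus one.
This happens exactly when its trace lies in $[-2,2]$.
\end{proof}

\begin{proof}[Proof of (c)]
We use the tent functions of \cite{AMS}, averaged over translations as in \cite{BT,CCL}.
Let $\tau(n)=\max\{1-|n|/R,0\}$ and $\tau_j=\tau(\cdot-j)$.
Then $\|\tau\|^2\ge2R/3$ and $\|\tau_1-\tau\|^2=2/R$.
Let $H=H_{v,\alpha,x}$ and $\|\psi\|=1$.
We have
\[
\sum_j\|\tau_j\psi\|^2=\|\tau\|^2,\qquad
\sum_j\|[H,\tau_j]\psi\|^2\le4\|\tau_1-\tau\|^2\le\frac{16}{R^2}\|\tau\|^2.
\]
By Minkowski's inequality,
\[
\Big(\sum_j\|(H-E)\tau_j\psi\|^2\Big)^{1/2}\le\Big(\|(H-E)\psi\|+\frac4R\Big)\|\tau\|.
\]
So for some $j$ the vector $\tau_j\psi$ is nonzero and satisfies
\[
\|(H-E)\tau_j\psi\|\le\big(\|(H-E)\psi\|+4/R\big)\|\tau_j\psi\|.
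\]
Put $x'=x+j(\alpha-\alpha')$.
For $n$ in the support of $\tau_j$, the points $x+n\alpha$ and $x'+n\alpha'$ differ by at most $R|\alpha-\alpha'|$.
Use $\tau_j\psi$ as a trial vector for $H_{v,\alpha',x'}-E$ and take the infimum over $x$ and $\psi$.
Exchanging $\alpha$ and $\alpha'$ completes the proof.
\end{proof}

\end{document}
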